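\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cc}{\mathsf c}
\newcommand{\sn}{\mathsf s}
\newcommand{\mm}{\mathsf m}
\newcommand{\vv}{\mathsf v}
\DeclareMathOperator{\arccot}{arccot}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Complete spectral asymptotics for the fractional Brownian motion]
{Exact characteristic equation and complete spectral asymptotics for the fractional Brownian covariance operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The eigenvalues of the covariance operator of the fractional Brownian motion are known up to the second asymptotic term. We show that, for every Hurst exponent and every $n\ge1$, the $n$-th eigenvalue is simple and is determined by the level $n\pi$ of a scalar phase function. This gives exact formulas for the eigenfunctions, an eigenvalue estimate which is uniform in the Hurst exponent, and asymptotic expansions to all orders. Three further coefficients of the eigenvalue expansion are computed. As an application, we evaluate the constant in the exact asymptotics of the $L^2$-small ball probabilities.
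\end{abstract}

\maketitle

\section{Introduction}

The fractional Brownian motion $B^H$ with Hurst exponent $H\in(0,1)$ has the covariance operator
\[
(Kf)(x)=\int_0^1R(x,y)f(y)\,dy,\qquad R(x,y)=\tfrac12\big(x^{2H}+y^{2H}-|x-y|^{2H}\big).
\]
It is compact and positive definite on $L^2(0,1)$. Its eigenvalues $\lambda_1\ge\lambda_2\ge\dots$ and normalized eigenfunctions $\varphi_n$ determine the Karhunen--Lo\`eve expansion of $B^H$ and the law of its $L^2$ norm. It is convenient to write
\[
\lambda_n=\kappa\,\nu_n^{-2H-1},\qquad \kappa=\sin(\pi H)\Gamma(2H+1).
\]
In the Brownian case $\nu_n=(n-\frac12)\pi$ and $\varphi_n(x)=\sqrt2\sin\nu_nx$.

For $H\ne\frac12$ the leading term of $\nu_n$ was found by Bronski \cite{Br}, see also \cite{LP,NN}. Chigansky and Kleptsyna \cite[Theorem 2.1]{CK} proved that
\begin{equation}\label{two}
\nu_n=\mu_n+O(n^{-1}),\qquad \mu_n:=\pi\Big(n-\frac{2H-1}{4}-\frac1{2H+1}\Big).
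\end{equation}
They also approximated $\varphi_n$ in the uniform norm with error $O(n^{-1})$, and showed that $|\varphi_n(1)|=\sqrt{2H+1}+O(n^{-1})$. Their method, which develops an idea of Ukai \cite{U}, has since been applied to related processes \cite{CKM}, to general boundary conditions \cite{N} and to equations of higher order \cite{CKNR}. These works give two terms of the eigenvalue asymptotics. In the most recent one, \cite{CKNR}, the remainder is $O(n^{-1})$, uniformly for $H$ in compact subsets of $(0,1)$. The constant factor in the resulting small ball asymptotics is described as unknown in the survey \cite{CKs}.

The closest result beyond two terms concerns a different operator, the fractional Laplacian on an interval. Using quasimodes, Zhang \cite{Z} found the next terms of its eigenvalues, in which the parity of $n$, fractional powers and a logarithm appear. He also obtained a representation of its eigenfunctions, a uniform bound for them and the number of their zeros.

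In this paper, for all $H\in(0,1)$,
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item we derive a characteristic equation for $\nu_n$ and formulas for $\varphi_n$, which are exact for every $n\ge1$;
\item we bound the remainder in \eqref{two} uniformly in $H$;
\item we expand $\nu_n$ and $\varphi_n$ to all orders;
\item we find the constant in the $L^2$-small ball asymptotics.
\end{enumerate}
The main idea is to fix the eigenvalue and vary the length of the interval. The eigenproblem then becomes a question about a Krein system \cite{Kr,D} at a single value of its spectral parameter. The factorization and the integral operator, by which we compute the coefficient of this system, are those of \cite{CK}.

\subsection{Frequently used notations}
Throughout,
\[
\gamma=H-\tfrac12,\quad \beta=2H+1=2+2\gamma,\quad \cc=\cos\frac\pi\beta,\quad \sn=\sin\frac\pi\beta,\quad \ell=\frac{\cc}{\sn},\quad \epsilon=(-1)^n.
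\]
The Laplace transform is $\widehat f(z)=\int e^{-zx}f(x)dx$, and $\delta_x$ is the Dirac mass at $x$. Functions on $[0,T]$ are extended by zero in convolutions. Powers and arguments are principal unless stated otherwise, and $\arccot$ takes values in $(0,\pi)$. The symbol $\simeq$ means that the ratio tends to $1$. We write $\mathsf K_\mu$ for the Macdonald function and $G$ for the Barnes function.

\section{The main results}\label{sec-main}

The following functions depend only on $H$:
\[
\theta(t)=\arg\big(t^\beta+e^{i\pi\gamma}\big),\qquad X(z)=\exp\Big(\frac1\pi\int_0^\infty\frac{\theta(t)}{t+z}dt\Big),
\]
\[
h(s)=\sin(\pi\gamma)\frac{(1+s^2)s^{2\gamma}X(s)^2}{|s^\beta+e^{i\pi\gamma}|^2},\qquad \varrho(s)=\frac{s\,h(s)}{\pi(1+s^2)X(s)}.
\]
For $T>0$ define
\[
(Af)(z)=\frac1\pi\int_0^\infty\frac{h(s)e^{-Ts}}{s+z}f(s)\,ds,\qquad z\notin(-\infty,0].
\]
We show in Lemma \ref{lem-rep} that $\|A\|\le|\cos\pi H|<1$ on $L^2(|h(s)|e^{-Ts}ds)$ for \emph{every} $T>0$. Hence the system $p=1+Aq$, $q=Ap$ is solved by the geometrically convergent series
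\begin{equation}\label{pq}
p=\sum_{j\ge0}A^{2j}1,\qquad q=\sum_{j\ge0}A^{2j+1}1.
\end{equation}
Set
\begin{equation}\label{ab}
a(T)=\frac1\pi\int_0^\infty h(s)e^{-Ts}p(s)ds,\qquad b(T)=\ell+\frac1\pi\int_0^\infty h(s)e^{-Ts}q(s)ds.
\end{equation}
Both functions extend continuously to $T=0$. Finally, let $\Theta$ solve
\begin{equation}\label{ode}
\Theta'(T)=1+2a(T)\sin\Theta(T),\qquad\Theta(0)=0.
\end{equation}

\begin{thm}\label{thm1}
Let $H\in(0,1)$ and $n\ge1$.

\medskip\noindent{\bf 1.} The eigenvalue $\lambda_n$ is simple, and $\nu_n$ is the unique root of the equation
\begin{equation}\label{char}
\Theta(T)+\arccot b(T)=n\pi .
\end{equation}
There is an absolute constant $C$ such that
\begin{equation}\label{unif}
|\nu_n-\mu_n|\le C\,\frac{|2H-1|}{n},
\end{equation}
and for $n\ge3$ one can take $C=1$.

\medskip\noindent{\bf 2.} Evaluate $a,b,p,q$ at $T=\nu_n$ and put $\zeta=\epsilon\sqrt{1+b^2}$,
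\[
N_n=\frac{\sqrt\beta}{\sqrt{1+b^2}-\epsilon a},\qquad Y_0(z)=(b-z)p(z)-\zeta q(z),\qquad Y_1(z)=(b+z)q(z)-\zeta p(z).
\]
With a suitable choice of sign, for $x\in[0,1]$,
\begin{multline}\label{phi}
\varphi_n(x)=-N_n\sqrt{2/\beta}\;\Re\big\{e^{-i(\nu_nx+\pi\gamma/4)}Y_0(i)\big\}\\
+N_n\int_0^\infty\varrho(u)\Big(Y_1(u)e^{-\nu_nu(1-x)}-Y_0(u)e^{-\nu_nux}\Big)du .
\end{multline}

\noindent{\bf 3.} With the same choice of sign,
\begin{equation}\label{bv}
\varphi_n(1)=(-1)^{n+1}\sqrt{2H+1},\qquad\int_0^1\varphi_n(x)dx=\frac{N_n}{\nu_n}.
\end{equation}
\end{thm}

The second theorem expands these formulas. Its leading terms involve the functions
\[
P_\pm(z)=\sqrt{z/\pi}\;e^{z/2}\,\mathsf K_{\frac12\pm\gamma}(z/2)
\]
and the constant
\begin{equation}\label{d}
d=-\frac{\tan(\pi\gamma)\cos(2\pi\gamma)}{2\pi^{3/2}}\cdot\frac{4^\beta\,\Gamma(1+\beta/2)^2\,\Gamma(\beta-\frac12)}{\Gamma(\beta+1)}.
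\end{equation}

\begin{thm}\label{thm2}
Let $H\in(0,1)$.

\medskip\noindent{\bf 1.} There are polynomials $Q^\epsilon_{jm}$, which depend only on $H$ and the parity of $n$, such that for every $M$
\begin{equation}\label{full}
\nu_n=\mu_n+\sum_{\substack{j\ge1,\ m\ge0\\ j+m\beta\le M}}\frac{Q^\epsilon_{jm}(\log\mu_n)}{\mu_n^{\,j+m\beta}}+o(n^{-M}),\qquad n\to\infty.
\end{equation}
They are constants unless $\beta$ is a fraction with an odd numerator. The coefficients of $\mu_n^{-1}$, $\mu_n^{-2}$ and $\mu_n^{-2H-2}$ are
\begin{align*}
c_1&=2\epsilon\gamma\cc-\gamma^2(1+\cc^2),\\
c_2&=2\ell c_1-2\epsilon\gamma\sn(1-\gamma^2\sn^2)+\gamma^2\sn\cc\,(2-\gamma^2\sn^2),\\
c_*&=2d\Big(\epsilon\cc-\frac{\gamma(1+\cc^2)}{\beta+1}\Big),
\end{align*}
and
\begin{equation}\label{five}
\nu_n=\mu_n+\frac{c_1}{\mu_n}+\frac{c_2}{\mu_n^2}+\frac{c_*}{\mu_n^{2H+2}}+O(n^{-3}).
\end{equation}

\medskip\noindent{\bf 2.} Let $\tau=\nu_n-2\ell$. Replacing $a$, $b$ and $p(z)\pm q(z)$ by $\gamma/\tau$, $\ell+\gamma^2/\tau$ and $P_\pm(\tau z)$ changes the right hand side of \eqref{phi} by $O(n^{-2H-2})$, uniformly on $[0,1]$.

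More generally, for every $M$ there are finite sums $F^M_\pm=\sum\tau^{-j-m\beta}(\log\tau)^lF_{\pm,jml}$, with $F_{\pm,jml}\in L^1(0,\infty)$ independent of $n$, such that the replacement
\[
p(z)\pm q(z)\to1\pm\int_0^\infty\frac{F^M_\pm(t)}{t+\tau z}dt,\qquad a\pm(b-\ell)\to\frac1\tau\int_0^\infty F_\pm^M(t)dt
\]
changes it by $O(n^{-M})$, uniformly on $[0,1]$.
\end{thm}

\begin{rem}\

\noindent a) For $H\ne\frac12$ and odd $n$ we have $c_1<0$, so the order $n^{-1}$ in \eqref{two} and \eqref{unif} is sharp. For $H\notin\{\frac14,\frac12,\frac34\}$ the coefficient $c_*$ is nonzero for at least one parity, so there is no complete expansion in integer powers.

\smallskip\noindent b) The approximation of $\varphi_n$ in \cite{CK} is obtained from \eqref{phi} by taking $p=1$, $q=0$, $a=0$ and $b=\ell$. By \eqref{bv}, the remainder in the formula for $\varphi_n(1)$ in \cite{CK} vanishes, while the formula for the mean given there holds asymptotically and up to sign.

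\smallskip\noindent c) As a check, the numerical values of $\nu_n-\mu_n$ behind Figure 1 of \cite{CK} for $n=9,10$ are $-0.00785$, $0.00247$ if $H=\frac34$, and $-0.01241$, $0.00594$ if $H=\frac14$. Formula \eqref{five} gives $-0.00790$, $0.00249$ and $-0.01247$, $0.00597$.

\smallskip\noindent d) The series \eqref{full} is asymptotic, and we make no claim about its convergence. The covariance operator of the fractional noise, which is also studied in \cite{CK}, is not treated here.
\end{rem}

\section{An application: small $L^2$-ball probabilities}

The asymptotics of $\mathbb P(\|B^H\|_2\le\varepsilon)$ was found in \cite{CK} up to a constant factor, which involves an infinite product over all the eigenvalues. It can be evaluated in terms of
\[
E_H=\frac{2^{-\beta^2/4}}{\sn}\,\frac{G(\frac32-H)^2}{G(2-2H)}\,
\exp\left(\int_0^\infty\Big(\frac{\sinh^2(y/2)}{\sinh^2(y/\beta)}-\frac{\beta^2}4\Big)\frac{dy}{y\sinh y}\right).
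\]

\begin{prop}\label{prop}
For all $H\in(0,1)$,
\begin{equation}\label{det}
D(T):=\prod_{n\ge1}\big(1+(T/\nu_n)^\beta\big)\simeq E_H\,T^{\gamma^2}e^{T/\sn},\qquad T\to\infty,
\end{equation}
and, as $\varepsilon\to0$,
\[
\mathbb P\big(\|B^H\|_2\le\varepsilon\big)\simeq\beta\sqrt{\frac{\sn}{2\pi HE_H}}\;T_\varepsilon^{-(1+\gamma^2)/2}\exp\Big(-\frac{H}{\beta\sn}T_\varepsilon\Big),
\qquad T_\varepsilon=\Big(\frac{\kappa}{\beta\sn\,\varepsilon^2}\Big)^{\frac1{2H}}.
\]
\end{prop}

For $H=\frac12$ we get $E_H=\frac12$ and recover the classical expression $4\pi^{-1/2}\varepsilon e^{-1/(8\varepsilon^2)}$.

\section{The proof outline}

Let $\vv(x)=|x|^{2H}/(2\kappa)$ and let $K_T$ be the operator on $L^2(0,T)$ with the kernel $\vv(x)+\vv(y)-\vv(x-y)$. By scaling, its eigenvalues are $(T/\nu_n)^\beta$. Thus the $\nu_n$ are the lengths $T$ for which $K_Tf=f$ has a nontrivial solution.

\smallskip\noindent{\em 1) The Krein system.} The equation $K_Tf=f$ factors into the operator $\partial^2+1$ and a positive convolution operator. The resolvent of the latter satisfies differential equations in $T$, which give \eqref{ode} and \eqref{char}.

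\smallskip\noindent{\em 2) Enumeration.} A virial identity shows that the left hand side of \eqref{char} crosses each level $n\pi$ upwards. This identifies the index of every root.

\smallskip\noindent{\em 3) The integral equations.} Wiener--Hopf factorization expresses the resolvent through $p$ and $q$, and inversion of the Laplace transform gives \eqref{phi}.

\smallskip\noindent{\em 4) Asymptotic analysis.} After rescaling, the equations for $p\pm q$ are regular perturbations of a model problem, which is solved by $P_\pm$.

\smallskip
Both theorems are immediate for $H=\frac12$, so we assume $\gamma\ne0$ in Sections \ref{sec5} and \ref{sec6}.

\section{Proof of Theorem \ref{thm1}}\label{sec5}

\subsection{The Krein system}
Define
\[
\mm(u)=\frac{\sin\pi\gamma}{\pi}\frac{u^{-2\gamma}}{1+u^2},\qquad k(x)=\int_0^\infty e^{-u|x|}\mm(u)du .
\]
The function $k$ is even, bounded and absolutely continuous, and $k(0)=\frac12\tan\pi\gamma$. The substitution $u^2\mapsto u$ gives
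\begin{equation}\label{L}
L(z):=1+\int_0^\infty\frac{2u\,\mm(u)}{u^2-z^2}du=\frac{z^2+(-z^2)^{-\gamma}}{z^2+1},\qquad z\notin\R .
\end{equation}
Since $0<1+\gamma<2$, this function has no zeros. Moreover, $L(\pm i)=\beta/2$ and
\begin{equation}\label{Lplus}
L(t\pm i0)=\frac{t^{-2\gamma}\big(t^\beta+e^{\pm i\pi\gamma}\big)}{1+t^2},\qquad t>0 .
\end{equation}
The Fourier transform of $\delta_0+k$ is $L(i\xi)>0$. Therefore $f\mapsto f+k*f$, restricted to $(0,T)$, is injective on $L^2(0,T)$, hence on $L^1(0,T)$, and is invertible on $C[0,T]$.

Let $g_T$ be the solution of
\begin{equation}\label{g}
g_T(x)+\int_0^Tk(x-y)g_T(y)dy=k(x),\qquad x\in[0,T].
\end{equation}
It is absolutely continuous. Rescaling to $[0,1]$ shows that it is jointly continuous in $(x,T)$. Let $\chi=\delta_0-g_T$, a measure on $[0,T]$, and let $\chi^*$ be its reflection about $T/2$. Their Laplace transforms are $\Pi(z)=\Pi_T(z)$ and $\Pi^*(z)=e^{-zT}\Pi(-z)$. We put
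\[
a(T)=g_T(T),\qquad b(T)=g_T(0),
\]
and check in Lemma \ref{lem-rep} that this agrees with \eqref{ab}. The next lemma is a special case of Krein's equations \cite{Kr,D}.

\begin{lem}\label{lem-kr}
We have $b'=-a^2$ and $\Pi_T(i\xi)\ne0$ for real $\xi$. The solution of \eqref{ode} is $\Theta(T)=T+2\arg\Pi_T(i)$, where the argument is continuous in $T$ and vanishes at $T=0$.
\end{lem}

\begin{proof}
Subtract the equations \eqref{g} for $T'$ and $T$, divide by $T'-T$ and let $T'\to T$. Then $\partial_Tg_T$ solves \eqref{g} with the right hand side $-a(T)k(T-x)$. By symmetry, $\partial_Tg_T(x)=-a(T)g_T(T-x)$. This gives $b'=-a^2$ and $\partial_T\Pi=-a\Pi^*$. On the imaginary axis $|\Pi^*|=|\Pi|$, and $\Pi_0=1$, so $\Pi$ does not vanish there. With $\Theta:=T+2\arg\Pi(i)$ we have $\Pi^*(i)=e^{-i\Theta}\Pi(i)$. Thus $\partial_T\log\Pi(i)=-ae^{-i\Theta}$, and the imaginary part of this equation is \eqref{ode}.
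\end{proof}

\subsection{The characteristic equation}
Let $\omega=\arccot b$ and $\Psi=\Theta+\omega$.

\begin{lem}\label{lem-char}
The equation $K_Tf=f$ has a nontrivial solution if and only if $\Psi(T)=n\pi$ for an integer $n$. The solution is then unique up to a factor. If $\psi(x)=\int_x^Tf$ on $[0,T]$, $N=\psi(0)$ and $\zeta=(-1)^n\sqrt{1+b^2}$, then
\begin{equation}\label{psi}
(z^2+1)\widehat\psi(z)=N\big((z+b)\Pi(z)-\zeta\Pi^*(z)\big),\qquad f(T)=N(a-\zeta).
\end{equation}
\end{lem}

\begin{proof}
We may take $f$ real. Extend $\psi$ by zero, so that $\psi'=N\delta_0-f$ and $K_Tf=\vv*\psi'-(\vv*\psi')(0)$. The function $K_Tf$ is absolutely continuous. Hence $K_Tf=f$ if and only if $f$ is absolutely continuous, $f(0)=0$, and $\psi''+\vv''*\psi=0$ in $(0,T)$.

The representation
\begin{equation}\label{spec}
\vv(x)=\frac1{2\pi}\int_\R(1-\cos\xi x)|\xi|^{-\beta}d\xi
\end{equation}
shows that $\vv''$ has the Fourier transform $|\xi|^{-2\gamma}$. By \eqref{L}, $\vv''=\delta_0+k+k''$. So the equation for $\psi$ reads
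\begin{equation}\label{w}
(\delta_0+k)*w=0\ \text{ in }(0,T),\qquad w:=\psi''+\psi .
\end{equation}
Modulo $L^1(0,T)$ we have $w=N\delta_0'-f(0)\delta_0+f(T)\delta_T$. The distributions $\chi$, $\chi^*$ and $\chi'$ also solve \eqref{w}, and $\chi'+b\chi=\delta_0'+a\delta_T$ modulo $L^1(0,T)$. Since \eqref{w} has no nonzero solution in $L^1(0,T)$, the condition $f(0)=0$ gives
\begin{equation}\label{w2}
w=N(\chi'+b\chi)+N'\chi^*,\qquad N'=f(T)-aN .
\end{equation}
The transform $\widehat w(z)=(z^2+1)\widehat\psi(z)$ vanishes at $z=i$, which means that
\begin{equation}\label{NN}
N'=-N(b+i)e^{i\Theta}=-N\sqrt{1+b^2}\,e^{i\Psi}.
\end{equation}
A nonzero real pair $(N,N')$ with this property exists if and only if $\Psi\in\pi\mathbb Z$. It is unique up to a factor, and \eqref{psi} follows.

Conversely, given such a pair, define $w=N(\chi'+b\chi)+N'\chi^*$ and $\psi=(\mathbf 1_{x>0}\sin x)*w$. Then $\psi''+\psi=w$, and $\psi$ is supported on $[0,T]$ because $\widehat w(\pm i)=0$. Inside the interval $\psi'$ is absolutely continuous. As $w$ contains neither $\delta_T'$ nor $\delta_0$, we have $\psi(T-)=0$ and $\psi'(0+)=0$. Thus $f=-\psi'$ is a nontrivial solution.
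\end{proof}

Let $K\varphi=\lambda\varphi$ with $\|\varphi\|_2=1$. Homogeneity gives $(x\partial_x+y\partial_y)R=2HR$, and the derivatives of $R$ are integrable. Integrating against $\varphi(x)\varphi(y)$, we get
\[
2H\lambda=2\lambda\int_0^1x\varphi'(x)\varphi(x)dx=\lambda\big(\varphi(1)^2-1\big).
\]
Hence $\varphi(1)^2=\beta$. Identities of this Pohozaev type were used in \cite{F} to prove simplicity for the fractional Laplacian.

In particular, $a\ne\zeta$ in \eqref{psi}. At a point where $\Psi=n\pi$ we have $\sin\Theta=-\epsilon\sin\omega$. Since $\omega'=a^2\sin^2\omega$,
\[
\Psi'=1+2a\sin\Theta+a^2\sin^2\omega=(1-\epsilon a\sin\omega)^2=(1-a/\zeta)^2>0 .
\]
So $\Psi$ attains each level in $\pi\mathbb Z$ at most once, and crosses it upwards. Also $\Psi(0)\in(0,\pi)$, and there are infinitely many eigenvalues. The successive roots therefore correspond to the levels $\pi,2\pi,\dots$. This proves simplicity and \eqref{char}.

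For $f(x)=\varphi_n(x/\nu_n)$ with $\varphi_n(1)=-\epsilon\sqrt\beta$, the second formula in \eqref{psi} gives $N=N_n$. This proves \eqref{bv}.

\subsection{The integral equations}
The formula $\int_0^\infty t^{w-1}\log(1+e^{i\phi}t^{-\beta})dt=\pi e^{i\phi w/\beta}/(w\sin(\pi w/\beta))$, valid for $|\phi|<\pi$, gives
\begin{equation}\label{mel}
\int_0^\infty t^{w-1}\theta(t)dt=\frac{\pi\sin(\pi\gamma w/\beta)}{w\sin(\pi w/\beta)},\qquad0<\Re w<\beta .
\end{equation}
In particular $\int_0^\infty\theta=\pi\ell$. So $X(z)=1+O(1/z)$ at infinity in $\Re z\ge0$, and $t(X(t)-1)\to\ell$ as $t\to+\infty$.

\begin{lem}\label{lem-X}
We have $X(z)X(-z)=L(z)$, $X(1/z)=z^\gamma X(z)$, $|\arg X(i\xi)|\le\pi|\gamma|/2$ for real $\xi\neq 0$, and $X(i)=\sqrt{\beta/2}\,e^{-i\pi\gamma/4}$.
\end{lem}

\begin{proof}
The function $\log L$ is analytic in the upper half plane, vanishes at infinity and grows logarithmically at $0$. By \eqref{Lplus} and evenness, its imaginary part on $\R$ is $\operatorname{sign}(t)\theta(|t|)$. The first identity is the Schwarz formula for this function.

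The relation $\theta(t)+\theta(1/t)=\pi\gamma$ gives
\[
\log X(1/z)-\log X(z)=\int_0^\infty\Big(\frac{\gamma z}{t(t+z)}-\frac{\theta(t)}{\pi t}\Big)dt .
\]
This expression has the derivative $\gamma/z$ and vanishes at $z=1$, which proves the second identity. The bound on the argument follows from $|\theta|\le\pi|\gamma|$. The value $X(i)$ follows from the two identities at $z=i$.
\end{proof}

Let $S(z)=X(z)/X(-z)=X(z)^2/L(z)$. This function is bounded and analytic in the half plane $\Re z>0$ cut along the real axis. By \eqref{Lplus}, $S(s+i0)-S(s-i0)=-2ih(s)$, so $h$ is bounded too.

Let $F$ be analytic in $\Re z>0$ and continuous up to the imaginary axis away from $0$. Suppose that $F=O(|z|^{-1/2})$ at $0$ and $F=O(|z|^{-2})$ at infinity. Rotating the imaginary semiaxes onto the two sides of the cut, we get
\begin{equation}\label{rot}
\int_{-i\infty}^{i\infty}F\,dz=0,\qquad\frac1{2\pi i}\int_{-i\infty}^{i\infty}SF\,dz=-\frac1\pi\int_0^\infty hF\,ds .
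\end{equation}

\begin{lem}\label{lem-rep}
For every $T>0$, the norm of $A$ on $L^2(|h|e^{-Ts}ds)$ is at most $|\sin\pi\gamma|$. The formulas \eqref{ab} hold, and for $z\notin\R$
\begin{equation}\label{rep}
\begin{aligned}
X(z)\Pi(z)&=p(-z)+e^{-zT}S(z)q(z),\\
X(z)\Pi^*(z)&=q(-z)+e^{-zT}S(z)p(z).
\end{aligned}
\end{equation}
In $\Re z\ge0$, the functions $p,q$ are $O(|z|^{-|\gamma|})$ at zero, and $p-1,q$ are $O(1/z)$ at infinity.
\end{lem}

\begin{proof}
We have $A=\operatorname{sign}(\gamma)BB^*$, where $B$ is the Laplace transform acting from $L^2(0,\infty)$ to $L^2(\pi^{-1}|h|e^{-Ts}ds)$. On the imaginary axis $|S|=1$ and $|\arg S|\le\pi|\gamma|$. Hence $|S-\cos\pi\gamma|\le|\sin\pi\gamma|$ there. For real $f\in C_c^\infty(0,\infty)$, formula \eqref{rot} gives
\[
\|Bf\|^2\le\frac1\pi\Big|\int_0^\infty h\widehat f^{\,2}ds\Big|=\frac1{2\pi}\Big|\int_\R\big(S(i\xi)-\cos\pi\gamma\big)\widehat f(i\xi)^2d\xi\Big|\le|\sin\pi\gamma|\,\|f\|_2^2 .
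\]
This proves the norm bound.

By \eqref{g}, $g_T=k*\chi$ on $[0,T]$. For $y\in[0,T]$,
\[
\int_0^Te^{-zx-u|x-y|}dx=\frac{2ue^{-zy}}{u^2-z^2}-\frac{e^{-uy}}{u-z}-\frac{e^{-zT}e^{-u(T-y)}}{u+z}.
\]
Integrating against $\mm(u)du\,\chi(dy)$, we obtain $L(z)\Pi(z)=U(-z)+e^{-zT}V(z)$, where
\[
U(z)=1+\int_0^\infty\frac{\mm(u)\Pi(u)}{u+z}du,\qquad V(z)=\int_0^\infty\frac{\mm(u)\Pi^*(u)}{u+z}du .
\]
Replacing $z$ by $-z$ gives $L(z)\Pi^*(z)=V(-z)+e^{-zT}U(z)$. Hence $\tilde p=U/X$ and $\tilde q=V/X$ satisfy \eqref{rep}.

In $\Re z\ge0$ the functions $\Pi,\Pi^*$ are bounded. Near zero $U,V=O(|z|^{-\max(2\gamma,0)})$ and $|X(z)|\simeq|z|^{-\gamma}$. So $\tilde p,\tilde q$ obey the stated estimates.

Fix $t>0$. Multiply \eqref{rep}, written for $\tilde p,\tilde q$, by $(2\pi i)^{-1}(z+t)^{-2}$ and integrate over the imaginary axis. The left hand sides give zero. The first terms on the right are evaluated by the residue at $z=-t$, and the second terms by \eqref{rot}. The result is $\tilde p'=(A\tilde q)'$ and $\tilde q'=(A\tilde p)'$. In view of the limits at infinity, $\tilde p=1+A\tilde q$ and $\tilde q=A\tilde p$. Both functions belong to $L^2(|h|e^{-Ts}ds)$, so they coincide with $p$ and $q$.

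Finally, $g_T(T)=\int\mm\Pi^*du=\lim_{t\to\infty}tq(t)$ and $g_T(0)=\int\mm\Pi\,du=\ell+\lim_{t\to\infty}t(p(t)-1)$. These are the formulas \eqref{ab}.
\end{proof}

Write $\Delta=b-\ell$. Since $h$ has the sign of $\gamma$, the series \eqref{pq} show that $p>0$ and $hq\ge0$ on $(0,\infty)$. They also show that $|a|$ and $\Delta$ decrease to zero as $T$ grows. Consequently,
\begin{equation}\label{Delta}
\Delta(T)=\int_T^\infty a(t)^2dt,
\end{equation}
and, for $\Re z\ge0$,
\begin{equation}\label{pqb}
|q(z)|\le|a|/|z|,\qquad|p(z)-1|\le\Delta/|z|,\qquad\Re p(z)\ge1 .
\end{equation}

\subsection{The model problem}
On $\mathcal H=L^2(e^{-t}dt)$ consider
\[
(A_0f)(z)=\frac{\sin\pi\gamma}\pi\int_0^\infty\frac{e^{-t}f(t)}{t+z}dt .
\]
This operator is self-adjoint, and $\|A_0\|\le|\sin\pi\gamma|$ by Hilbert's inequality.

\begin{lem}\label{lem-mod}
We have $(I\mp A_0)^{-1}1=P_\pm$ and
\begin{equation}\label{mom}
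\frac{\sin\pi\gamma}\pi\int_0^\infty e^{-t}P_\pm\,dt=\gamma\pm\gamma^2,\qquad
\frac{\sin\pi\gamma}\pi\int_0^\infty te^{-t}P_\pm\,dt=(1-\gamma^2)\Big(\gamma\pm\frac{\gamma^2}2\Big).
\end{equation}
\end{lem}

\begin{proof}
For $P(t)=\sqrt{t/\pi}\,e^{t/2}\mathsf K_\mu(t/2)$ and $|\mu|<\frac12$, formula 6.627 of \cite{GR} reads
\[
\frac{\cos\pi\mu}\pi\int_0^\infty\frac{e^{-t}P(t)}{t(t+z)}dt=\frac{P(z)}z .
\]
Multiply by $z$ and use $P(\infty)=1$ to get $P(z)=1-\frac{\cos\pi\mu}\pi\int_0^\infty\frac{e^{-t}P(t)}{t+z}dt$. This identity extends analytically to $|\mu|<\frac32$. For $\mu=\frac12\pm\gamma$ it becomes $P_\pm=1\pm A_0P_\pm$, and $P_\pm\in\mathcal H$. The moments are read off the standard expansion
\[
P(z)=1+\frac{\mu^2-\frac14}{z}+\frac{(\mu^2-\frac14)(\mu^2-\frac94)}{2z^2}+O(z^{-3}).\qedhere
\]
\end{proof}

\subsection{Location of the eigenvalues}
Suppose that $|a(T)|<1$. By \eqref{rep} and \eqref{pqb}, $X(i\xi)\Pi_T(i\xi)$ has a positive real part for all $\xi\ge1$. The function $\Pi_{T'}(i\xi)$ is continuous and nonzero for $(T',\xi)\in[0,T]\times[1,\infty]$. It equals $1$ when $T'=0$ or $\xi=\infty$. Hence the argument in Lemma \ref{lem-kr} can also be computed by continuation from $\xi=\infty$. With $\phi=T+\pi\gamma/2$, Lemma \ref{lem-X} gives
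\begin{equation}\label{phase}
\Theta=\phi+2\arg W,\qquad W:=X(i)\Pi(i)=\overline{p(i)}+e^{-i\phi}q(i),
\end{equation}
with the principal argument.

As $hq\ge0$, we have $0\le\arg\overline{p(i)}\le\Delta$. Also $|q(i)/p(i)|\le|a|$ and $-\Delta\le\omega-\pi/\beta\le0$. Therefore
\begin{equation}\label{Psib}
\big|\Psi(T)-n\pi-(T-\mu_n)\big|\le2\arcsin|a(T)|+2\Delta(T).
\end{equation}

Next, $1+s^2\le e^s$ and $|s^\beta+e^{i\pi\gamma}|\ge1$. Moreover $\log(s^\gamma X(s))=\log X(1/s)\le s\max(\ell,0)\le s/\sqrt3$. Thus $|h(s)|\le|\sin\pi\gamma|e^{c_0s}$ with $c_0=1+2/\sqrt3$. Compare the series for $a$ term by term with the series in which $h$ is replaced by this bound. By scaling and \eqref{mom}, the latter sums to $|\gamma|/(T-c_0)$. Together with \eqref{Delta}, this gives
\[
|a(T)|\le\frac{|\gamma|}{T-c_0},\qquad\Delta(T)\le\frac{\gamma^2}{T-c_0},\qquad T>c_0 .
\]

Let $n\ge3$ and $T=\mu_n\pm2|\gamma|/n$. Since $\mu_n\ge\pi(n-\frac34)$, we have $T-c_0\ge\pi n-4.85\ge1.52\,n$, and so $|a(T)|<0.11$. The right hand side of \eqref{Psib} is then at most $3.02|\gamma|/(1.52\,n)<2|\gamma|/n$. Hence $\Psi-n\pi$ changes sign between these two points, which proves \eqref{unif} with $C=1$.

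Let $n\le2$. If $|\gamma|\le\frac18$, the right hand side of \eqref{Psib} is $O(|\gamma|)$ uniformly in $T$, because $|a|\le|k(0)|<1$ and $\Delta\le k(0)-\ell$. If $|\gamma|>\frac18$, it suffices to note that $0<\nu_n<\nu_3\le\mu_3+1$. This completes the proof of \eqref{unif}.

\subsection{Inversion of the Laplace transform}
Let $T=\nu_n$ and $f(x)=\varphi_n(x/T)$. Put $\Lambda(z)=(z^2+1)L(z)/z$. This function is odd, and its only zeros are $\pm i$, where $\Lambda'=\beta$. By \eqref{Lplus}, $X(u)\Im\big(1/\Lambda(u+i0)\big)=-\pi\varrho(u)$.

Since $\widehat f=N_n-z\widehat\psi$, the formulas \eqref{psi} and \eqref{rep} give
\[
\frac{\widehat f(z)}{N_n}=f_0(-z)+e^{-zT}f_1(z),\qquad f_0=1+\frac{XY_0}{\Lambda},\qquad f_1=-\frac{XY_1}{\Lambda}.
\]
In $\Re z\ge0$ both $f_0$ and $f_1$ are bounded near $0$ and vanish at infinity. Their jumps across the positive semiaxis are $-2\pi i\varrho Y_0$ and $2\pi i\varrho Y_1$.

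For $0<x<T$, invert the transform along the imaginary axis, indented to the right of $\pm i$. By Jordan's lemma, the contour for the second term can be folded onto the positive semiaxis, which gives $\int_0^\infty\varrho(u)Y_1(u)e^{-u(T-x)}du$. In the first term substitute $z\mapsto-z$ and do the same. Now the poles $\pm i$ are crossed, and the result is
\[
-\frac2\beta\Re\big\{e^{-ix}X(i)Y_0(i)\big\}-\int_0^\infty\varrho(u)Y_0(u)e^{-ux}du .
\]
With the value of $X(i)$, this proves \eqref{phi} inside the interval. We have $\varrho(u)=O(u^{1+\gamma})$ at zero and $\varrho(u)=O(u^{-1-\beta})$ at infinity, so
\begin{equation}\label{rhoint}
\int_0^\infty|\varrho(u)|(u+u^{-1})du<\infty .
\end{equation}
Hence \eqref{phi} extends to the endpoints by continuity. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec6}

By a \emph{monomial} we mean $T^{-j-m\beta}(\log T)^l$ with integers $j,m,l\ge0$. We require $l=0$ if $j=m=0$, and also if $\beta$ is not a fraction with an odd numerator. A function of $T$ with values in a Banach space is called \emph{expandable} if, for every $M$, it is a finite linear combination of monomials up to $O(T^{-M})$ as $T\to\infty$.

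This property is preserved by shifts of $T$, by products, and by composition with scalar functions which are smooth near the limit value. By the Neumann series, it is also preserved by inversion of operators with an invertible limit. Fix a number $\rho$ with
\[
\max(2,\beta)<\rho<\min(3,1+\beta).
\]

\subsection{Expansion of the weight}

\begin{lem}\label{lem-eta}
Let $\eta(s)=e^{-2\ell s}h(s)/\sin\pi\gamma$. Then $\eta(1/T)$ is expandable, and
\[
\eta(s)=1-\frac{\cos2\pi\gamma}{\cos\pi\gamma}s^\beta+O(s^\rho),\qquad s\to0 .
\]
\end{lem}

\begin{proof}
By \eqref{mel} and Mellin inversion,
\[
\log X(s)=\frac1{2\pi i}\int_{\Re w=1/2}\frac{\pi\sin(\pi\gamma w/\beta)}{w\sin(\pi w/\beta)\sin\pi w}s^{-w}dw .
\]
The integrand decays exponentially on vertical lines, so the contour can be moved arbitrarily far to the left. The pole at $0$ contributes $-\gamma\log s$. The other poles are at $-j$ and $-m\beta$ with $j,m\ge1$. Such a pole is double only if $j=m\beta$ and $j$ is odd, since in the case $j=m\beta$ the numerator is $\pm\pi\sin(\pi j/2)$. This proves expandability. The residues at $-1$, $-2$ and $-\beta$ give
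\[
\log\big(s^\gamma X(s)\big)=\ell s-\frac{s^2}2+\frac{s^\beta}{2\cos\pi\gamma}+O(s^\rho).
\]
It remains to substitute this into the definition of $h$ and to use $|s^\beta+e^{i\pi\gamma}|^2=1+2s^\beta\cos\pi\gamma+s^{2\beta}$.
\end{proof}

\subsection{Expansion of the integral equations}
Let $\tau=T-2\ell$, $\eta_\tau(t)=\eta(t/\tau)$ and $u_\pm(t)=(p\pm q)(t/\tau)$. Then $u_\pm\in\mathcal H$ and
\[
u_\pm=1\pm A_0(\eta_\tau u_\pm).
\]
With $F_\pm(t)=\pi^{-1}\sin(\pi\gamma)e^{-t}\eta_\tau(t)u_\pm(t)$ we have
\begin{equation}\label{F}
p(z)\pm q(z)=1\pm\int_0^\infty\frac{F_\pm(t)}{t+\tau z}dt,\qquad a\pm\Delta=\frac1\tau\int_0^\infty F_\pm(t)dt .
\end{equation}

The function $\eta$ grows at most exponentially. So the remainders in Lemma \ref{lem-eta} are $O(s^Me^{cs})$ on the whole semiaxis, and $\eta_\tau$ is expandable in the norm $\|v\|_*=\sup_t|v(t)|e^{-t/4}$. By Hilbert's inequality, the operator $u\mapsto A_0(vu)$ has norm at most $\|v\|_*$ on $\mathcal H$. Since $I\mp A_0$ is invertible, $u_\pm$ is expandable in $\mathcal H$, and $u_\pm=P_\pm+O(\tau^{-\beta})$.

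By the Cauchy--Schwarz inequality, $F_\pm$ is expandable in $L^1((1+t)^rdt)$ for every $r$. In each of these spaces
\begin{equation}\label{F0}
F_\pm=\pi^{-1}\sin(\pi\gamma)e^{-t}P_\pm+O(\tau^{-\beta}).
\end{equation}

Part 2 of the theorem follows. Indeed, an $L^1$ error $\varsigma$ in $F_\pm$ changes $a,b$ by $O(\varsigma/\tau)$, and it changes $p(z),q(z)$ by $O(\varsigma/(\tau|z|))$ for $\Re z\ge0$. By \eqref{pqb} and \eqref{rhoint}, the right hand side of \eqref{phi} changes by $O(\varsigma/\tau)$ uniformly. We apply this to \eqref{F0} and to the truncated expansions of $F_\pm$.

We need one more term of $a$. Since $A_0$ is self-adjoint, the derivative of the functional $v\mapsto\langle v(I\mp A_0v)^{-1}1,1\rangle_{\mathcal H}$ at $v=1$ in the direction $\dot v$ is $\langle\dot vP_\pm,P_\pm\rangle_{\mathcal H}$. Hence \eqref{F}, \eqref{mom} and Lemma \ref{lem-eta} give
\[
\tau a=\gamma-\frac{\tan(\pi\gamma)\cos(2\pi\gamma)}{2\pi}\,\tau^{-\beta}\int_0^\infty t^\beta e^{-t}(P_+^2+P_-^2)dt+O(\tau^{-\rho}).
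\]
By \cite[6.576.4]{GR},
\[
\int_0^\infty x^{w-1}\mathsf K_\mu(x)^2dx=\frac{2^{w-3}\,\Gamma(\frac w2)^2\,\Gamma(\frac w2+\mu)\,\Gamma(\frac w2-\mu)}{\Gamma(w)}.
\]
Taking $w=\beta+2$, we find that the integral of $t^\beta e^{-t}(P_+^2+P_-^2)$ equals $\pi^{-1/2}$ times the second fraction in \eqref{d}. So $\tau a=\gamma+d\tau^{-\beta}+O(\tau^{-\rho})$.

Write $\doteq$ for equality up to $\mathrm{const}\cdot T^{-3}+O(T^{-1-\rho})$. This does not affect the coefficient of $T^{-1-\beta}$, because $2\neq\beta<\rho$. Using \eqref{Delta}, we obtain
\begin{equation}\label{aexp}
a\doteq\frac\gamma T+\frac{2\gamma\ell}{T^2}+\frac d{T^{1+\beta}},\qquad
\Delta\doteq\frac{\gamma^2}T+\frac{2\gamma^2\ell}{T^2}+\frac{2\gamma d}{(1+\beta)T^{1+\beta}}.
\end{equation}
Expanding $(t+i\tau)^{-1}$ in \eqref{F} shows that $T(p(i)-1)$ and $Tq(i)$ are expandable. By \eqref{F0} and \eqref{mom},
\begin{equation}\label{pqi}
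p(i)\doteq1-i\Delta+\frac{\gamma^2(1-\gamma^2)}{2T^2},\qquad q(i)\doteq-ia+\frac{\gamma(1-\gamma^2)}{T^2}.
\end{equation}

\subsection{Expansion of the eigenvalues}
By \eqref{phase}, $e^{-i\Theta}=e^{-i\phi}\overline W/W$, and therefore
\[
p(i)-q(i)e^{-i\Theta}=\big(|p(i)|^2-|q(i)|^2\big)/W .
\]
For large $T$ the numerator is positive. At $T=\nu_n$ we have $\Theta=n\pi-\omega$, so \eqref{phase} becomes
\begin{equation}\label{fix}
\nu_n=\mu_n+\mathcal G_\epsilon(\nu_n),\qquad
\mathcal G_\epsilon(T):=\frac\pi\beta-\omega+2\arg\big(p(i)-\epsilon q(i)e^{i\omega}\big).
\end{equation}
The function $T\mathcal G_\epsilon(T)$ is expandable. Taylor's formula and \eqref{pqi} give
\begin{align*}
\pi/\beta-\omega&\doteq\sn^2\Delta-\gamma^4\sn^3\cc\,T^{-2},\\
\arg\big(p(i)-\epsilon q(i)e^{i\omega}\big)&\doteq\epsilon a\cos\omega-\Delta+(\gamma^2\sn\cc-\epsilon\gamma\sn)T^{-2},\\
a\cos\omega&\doteq a\cc+\gamma^3\sn^3T^{-2}.
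\end{align*}
Inserting \eqref{aexp}, we get $\mathcal G_\epsilon\doteq c_1T^{-1}+c_2T^{-2}+c_*T^{-1-\beta}$.

Let $\mathcal G^M$ be a truncation of the expansion of $\mathcal G_\epsilon$ with error $O(T^{-M})$. Its derivative is $O(T^{-2})$. Define $\nu^{(0)}=\mu_n$ and $\nu^{(r+1)}=\mu_n+\mathcal G^M(\nu^{(r)})$. By \eqref{two} and \eqref{fix}, induction gives
\[
\nu_n-\nu^{(r)}=O(n^{-2r-1}+n^{-M}).
\]
By Taylor's formula, $\mu_n(\nu^{(r)}-\mu_n)$ and, for $r\ge1$, $\mu_n^3(\nu^{(r)}-\nu^{(1)})$ are expandable functions of $\mu_n$. The first fact proves \eqref{full}. The second shows that $\nu_n-\mu_n\doteq\mathcal G_\epsilon(\mu_n)$, which identifies the coefficients and proves \eqref{five}. \qed

\section{Application: the proof}

Let $\sigma\ge0$ be an even function with $\sigma-1\in L^1(\R)$. Denote by $W_T(\sigma)$ the operator on $L^2(0,T)$ with the quadratic form $\frac1{2\pi}\int|\widehat f(i\xi)|^2\sigma(\xi)d\xi$. The trace norm of $W_T(\sigma)-I$ is at most $T\|\sigma-1\|_1/2\pi$. Put
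\[
v_\alpha(\xi)=\Big(\frac{\xi^2+\alpha^2}{\xi^2+1}\Big)^{-\gamma},\qquad\Phi(\xi)=\frac{1+|\xi|^\beta}{(1+\xi^2)^{\beta/2}},\qquad0\le\alpha<1 .
\]
We use two published results.

\smallskip\noindent(A) Basor and Widom \cite{BW}: for $|\gamma|<\frac12$, as $T\to\infty$,
\[
\det W_T(v_0)\simeq e^{\gamma T}(T/2)^{\gamma^2}\,G(1-\gamma)^2/G(1-2\gamma).
\]

\noindent(B) The continuous Borodin--Okounkov identity \cite{BC}. Suppose that, in addition, $\log\sigma$ is the Fourier transform of a continuous function $l\in L^1((1+|x|)dx)$. Let $\sigma_+(z)=\exp\int_0^\infty e^{-zx}l(x)dx$. Then
\[
\det W_T(\sigma)=\exp\Big(Tl(0)+\int_0^\infty xl(x)^2dx\Big)\det\big(I-\mathsf H_\sigma^2\big),
\]
where $\mathsf H_\sigma$ is the Hankel operator on $L^2(0,\infty)$ with the kernel
\[
\frac1{2\pi i}\int_{-i\infty}^{i\infty}e^{-z(x+y+T)}\Big(\frac{\sigma_+(z)}{\sigma_+(-z)}-1\Big)dz .
\]

From now on $l$ is the inverse Fourier transform of $\log\Phi$. We have $l=j-\frac\beta2j_0$, where $j$ and $j_0(x)=(1-e^{-|x|})/|x|$ are the inverse transforms of $\log(1+|\xi|^{-\beta})$ and $\log(1+\xi^{-2})$. In particular $l(0)=1/\sn-\beta/2$.

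The function $\log\Phi$ continues analytically to $|\arg\xi|\le\pi/6$. There it is $O(\min(|\xi|,1/|\xi|)^{\beta'})$ with $\beta'=\min(\beta,2)>1$. Rotating the contour gives $l(x)=O((1+|x|)^{-1-\beta'})$. Also $\int_0^\infty l=0$, because $\Phi(0)=1$.

\subsection{Comparison of determinants}
The following argument adapts the regularization method of \cite{BW}.

\begin{lem}\label{lem-loc}
As $T\to\infty$,
\[
\frac{\det W_T(v_0\Phi)}{\det W_T(v_0)}\simeq\exp\Big(Tl(0)+\int_0^\infty x\,(l^2+2\gamma j_0l)\,dx\Big).
\]
\end{lem}

\begin{proof}
For $\alpha>0$, identity (B) applies to $v_\alpha$ and to $v_\alpha\Phi$. The inverse transform of $\log v_\alpha$ is $l_\alpha(x)=\gamma(e^{-\alpha|x|}-e^{-|x|})/|x|$, and $v_{\alpha,+}(z)=\big((z+\alpha)/(z+1)\big)^{-\gamma}$.

On the imaginary axis, the ratio $u_\alpha(z)=v_{\alpha,+}(z)/v_{\alpha,+}(-z)$ is unimodular and $|\arg u_\alpha|\le\pi|\gamma|$. Adding a constant to the symbol does not change a Hankel operator. Hence
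\[
\|\mathsf H_{v_\alpha}\|\le\|u_\alpha-\cos\pi\gamma\|_\infty\le|\sin\pi\gamma|<1 .
\]

In the sectors $\pi/3\le|\arg z|\le\pi/2$, the function $u_\alpha$ is analytic and bounded uniformly in $\alpha$. The ratio $w(z)=\Phi_+(z)/\Phi_+(-z)=\Phi_+(z)^2/\Phi(\mp iz)$ also extends to these sectors. It tends to $1$ at infinity and satisfies $|w(z)-1|\le C|z|$. So the kernel of $\mathsf H_{v_\alpha\Phi}-\mathsf H_{v_\alpha}$ equals
\[
\frac1{2\pi i}\int e^{-z(x+y+T)}u_\alpha(z)(w(z)-1)dz,
\]
where the integral is taken over the rays $\arg z=\pm\pi/3$. On these rays the rank one kernel $e^{-z(x+y)}$ has the trace norm $1/|z|$. The difference therefore has the trace norm $O(1/T)$, uniformly in $\alpha$.

It follows that the ratio of the two Hankel determinants is $1+O(1/T)$, and so
\[
\frac{\det W_T(v_\alpha\Phi)}{\det W_T(v_\alpha)}=\exp\Big(Tl(0)+\int_0^\infty x\,(l^2+2l_\alpha l)\,dx\Big)\big(1+O(1/T)\big)
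\]
uniformly in $\alpha$. Let $\alpha\to0$ with $T$ fixed. Then $v_\alpha-v_0\to0$ in $L^1$ and $l_\alpha\to\gamma j_0$ boundedly, which proves the claim.
\end{proof}

\subsection{Proof of \eqref{det}}
Note that $D(T)=\det(I+K_T)$. Let $\sigma=v_0\Phi=(\xi^2+|\xi|^{-2\gamma})/(\xi^2+1)$ and $\mathbf e(x)=e^{-x}$.

The map $Jf=f-\int_0^xf$ is an isomorphism of $1^\perp$ onto $\mathbf e^\perp$ in $L^2(0,T)$, and $\widehat{Jf}(z)=\widehat f(z)(z-1)/z$ for $f\in1^\perp$. For such $f$, \eqref{spec} gives
\[
\langle(I+K_T)f,f\rangle=\langle W_T(\sigma)Jf,Jf\rangle,\qquad\|f\|_2^2=\langle W_T(\sigma_0)Jf,Jf\rangle,\qquad\sigma_0=\frac{\xi^2}{\xi^2+1}.
\]
So the determinant of $I+K_T$ compressed to $1^\perp$ is the ratio of the determinants of $W_T(\sigma)$ and $W_T(\sigma_0)$ compressed to $\mathbf e^\perp$. The denominator does not depend on $H$. The compression of a positive invertible operator $B$ to $\mathbf e^\perp$ has the determinant $\det B\cdot\langle B^{-1}\mathbf e,\mathbf e\rangle/\|\mathbf e\|_2^2$. Hence
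\begin{equation}\label{comp}
D(T)\,\langle(I+K_T)^{-1}1,1\rangle=e^T\det W_T(\sigma)\,\langle W_T(\sigma)^{-1}\mathbf e,\mathbf e\rangle .
\end{equation}
Here the $H$-independent factor $e^T$ is identified from the case $H=\frac12$, in which $\sigma=1$ and the left hand side is $\cosh T\tanh T$.

By Theorem \ref{thm1}, $N_n^2\to\beta\sn^2$ and $\nu_n=\pi n+O(1)$. Thus \eqref{bv} gives a Riemann sum:
\[
\langle(I+K_T)^{-1}1,1\rangle=\frac1T\sum_nN_n^2\frac{(\nu_n/T)^{\beta-2}}{1+(\nu_n/T)^\beta}\longrightarrow\frac{\beta\sn^2}\pi\int_0^\infty\frac{x^{\beta-2}}{1+x^\beta}dx=\sn .
\]

Let $\sigma_+=v_{0,+}\Phi_+$. The last factor in \eqref{comp} is the supremum of $|\widehat f(1)|^2/\|\sigma_+\widehat f\|^2$ over $f\in L^2(0,T)$, with the norm of the Hardy space of the right half plane. The functions $\sigma_+\widehat f$ with compactly supported $f$ form a subspace which is invariant under multiplication by $e^{-tz}$, $t>0$. It contains the outer function $\sigma_+(z)(1-e^{-z})/z$, so it is dense by the Beurling--Lax theorem. Therefore
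\[
\langle W_T(\sigma)^{-1}\mathbf e,\mathbf e\rangle\longrightarrow\frac1{2\sigma_+(1)^2}=2^{-1-2\gamma}\exp\Big(2\int_0^\infty xj_0l\,dx\Big),
\]
where we used $e^{-x}=1-xj_0(x)$ and $\int_0^\infty l=0$.

Substituting these limits, (A) and Lemma \ref{lem-loc} into \eqref{comp}, we obtain
\[
D(T)\simeq\frac{2^{-\beta^2/4}}\sn\frac{G(1-\gamma)^2}{G(1-2\gamma)}\,e^{\mathcal I}\,T^{\gamma^2}e^{T/\sn},\qquad
\mathcal I=\int_0^\infty x\Big(j^2-\frac{\beta^2}4j_0^2\Big)dx .
\]

To compute $\mathcal I$, integrate by parts to get $j(x)=\frac\beta{\pi x}\int_0^\infty\frac{\sin\xi x}{\xi(1+\xi^\beta)}d\xi$. For $0<\Re w<1$ this gives
\[
\int_0^\infty x^{-w}j\,dx=\frac{\Gamma(1-w)}w\,r(w),\qquad\int_0^\infty x^{-w}j_0\,dx=\frac{\Gamma(1-w)}w,\qquad r(w)=\frac{\sin(\pi w/2)}{\sin(\pi w/\beta)}.
\]
By the Plancherel theorem for the Mellin transform, for $0<c<1$ and $w=c+iy$,
\[
\int_0^\infty x^{1-2c}\Big(j^2-\frac{\beta^2}4j_0^2\Big)dx=\frac1{2\pi}\int_\R\frac{|\Gamma(1-w)|^2}{|w|^2}\Big(|r(w)|^2-\frac{\beta^2}4\Big)dy .
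\]
Since $r(w)=\beta/2+O(w^2)$ and the integrand decays exponentially, we may let $c\to0$. Using $|\Gamma(1-iy)|^2=\pi y/\sinh\pi y$ and substituting $y\mapsto y/\pi$, we find that $\mathcal I$ is the integral in the definition of $E_H$. This proves \eqref{det}.

\subsection{The small ball probability}
Let $\mathcal L(u)=\log\mathbb E\exp(-u\|B^H\|_2^2)$. Then $\mathcal L(u)=-\frac12\log D(T)$ with $T^\beta=2\kappa u$. By Sytaya's theorem \cite{S}, see also \cite{LS},
\[
\mathbb P(\|B^H\|_2\le\varepsilon)\simeq\frac{\exp\big(u\varepsilon^2+\mathcal L(u)\big)}{\sqrt{2\pi u^2\mathcal L''(u)}},\qquad\text{where }\ \mathcal L'(u)=-\varepsilon^2 .
\]
Comparison of monotone sums with integrals gives
\[
-u\mathcal L'=\frac12\sum_n\frac1{1+(\nu_n/T)^\beta}=\frac T{2\beta\sn}+O(1),\qquad
u^2\mathcal L''=\frac12\sum_n\frac1{(1+(\nu_n/T)^\beta)^2}\simeq\frac{HT}{\beta^2\sn}.
\]
The first relation implies $T=T_\varepsilon+O(1)$. The function $\varepsilon^2T^\beta/(2\kappa)-T/(2\sn)$ attains its minimum $-HT_\varepsilon/(\beta\sn)$ at $T_\varepsilon$, and its second derivative near this point is $O(1/T_\varepsilon)$. Hence \eqref{det} gives
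\[
\exp\big(u\varepsilon^2+\mathcal L(u)\big)\simeq E_H^{-1/2}\,T_\varepsilon^{-\gamma^2/2}\exp\big(-HT_\varepsilon/(\beta\sn)\big),
\]
and Proposition \ref{prop} follows. \qed

\begin{thebibliography}{99}
\bibitem{BC} E. L. Basor and Y. Chen, A note on Wiener--Hopf determinants and the Borodin--Okounkov identity, \emph{Integral Equations Operator Theory} 45 (2003), 301--308.
\bibitem{BW} E. L. Basor and H. Widom, Wiener--Hopf determinants with Fisher--Hartwig symbols, \emph{Oper. Theory Adv. Appl.} 147 (2004); arXiv:math/0205198.
\bibitem{Br} J. C. Bronski, Small ball constants and tight eigenvalue asymptotics for fractional Brownian motions, \emph{J. Theoret. Probab.} 16 (2003), 87--100.
\bibitem{CK} P. Chigansky and M. Kleptsyna, Exact asymptotics in eigenproblems for fractional Brownian covariance operators, \emph{Stochastic Process. Appl.} 128 (2018); arXiv:1601.05715.
\bibitem{CKs} P. Chigansky and M. Kleptsyna, Asymptotic analysis in problems with fractional processes, arXiv:2409.09377.
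\bibitem{CKM} P. Chigansky, M. Kleptsyna and D. Marushkevych, Exact spectral asymptotics of fractional processes, arXiv:1802.09045.
\bibitem{CKNR} P. Chigansky, M. Kleptsyna, A. I. Nazarov and N. Rastegaev, Spectral asymptotics for a class of integro-differential equations arising in the theory of fractional-Green Gaussian processes, arXiv:2612.20942.
\bibitem{D} S. A. Denisov, Continuous analogs of polynomials orthogonal on the unit circle and Krein systems, \emph{Int. Math. Res. Surv.} (2006).
\bibitem{F} M. M. Fall, M. Ghimenti, A. M. Micheletti and A. Pistoia, Generic properties of eigenvalues of the fractional Laplacian, \emph{Calc. Var. Partial Differential Equations} 62 (2023).
\bibitem{GR} I. S. Gradshteyn and I. M. Ryzhik, \emph{Table of Integrals, Series, and Products}, 7th ed., Academic Press, 2007.
\bibitem{Kr} M. G. Krein, Continuous analogues of propositions on polynomials orthogonal on the unit circle, \emph{Dokl. Akad. Nauk SSSR} 105 (1955), 637--640.
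\bibitem{LS} W. V. Li and Q.-M. Shao, Gaussian processes: inequalities, small ball probabilities and applications, \emph{Handbook of Statistics} 19 (2001), 533--597.
\bibitem{LP} H. Luschgy and G. Pag\`es, Sharp asymptotics of the functional quantization problem for Gaussian processes, \emph{Ann. Probab.} 32 (2004), 1574--1599.
\bibitem{N} A. I. Nazarov, Spectral asymptotics for a class of integro-differential equations arising in the theory of fractional Gaussian processes, arXiv:1908.10299.
\bibitem{NN} A. I. Nazarov and Ya. Yu. Nikitin, Logarithmic asymptotics of small deviations in the $L_2$-norm for some fractional Gaussian processes, \emph{Teor. Veroyatn. Primen.} 49 (2004).
\bibitem{S} G. N. Sytaya, On some asymptotic representations of the Gaussian measure in a Hilbert space, \emph{Theory of Stochastic Processes} 2 (1974), 93--104.
\bibitem{U} S. Ukai, Asymptotic distribution of eigenvalues of the kernel in the Kirkwood--Riseman integral equation, \emph{J. Math. Phys.} 12 (1971), 83--92.
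\bibitem{Z} C. Zhang, Eigenvalues and eigenfunctions of the fractional Laplacian on the interval, arXiv:2608.23457.
\end{thebibliography}

\end{document}
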